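\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\RHom}{\mathbb{R}\mathcal{H}om}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Dpoly}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\BarRes}{Bar}

\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
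\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Derived centers, the cobar construction,\\ and the Gerstenhaber bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hochschild complex of an associative algebra is its center in the sense of J.~Lurie, and therefore carries a universal $\E_2$-algebra structure. By a theorem of S.~Farr, this structure induces the classical cup product and Gerstenhaber bracket, and the same holds for polydifferential operators on a smooth variety. We give one short proof of both statements. The cobar construction turns the bialgebra of braces into an $\E_2$-algebra mapping to the center, and on this $\E_2$-algebra the bracket is a commutator of primitive elements. We also give a direct proof that the center of an arbitrary scheme is local.
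\end{abstract}

\section{Introduction}

M.~Gerstenhaber \cite{G} equipped the Hochschild cohomology of an associative algebra $A$ with a cup product and a Lie bracket of degree $-1$. By work of F.~Cohen \cite{Coh}, the same two operations exist on the cohomology of every $\E_2$-algebra, and P.~Deligne asked whether Gerstenhaber's operations arise in this way. J.~Lurie \cite[Section 5.3]{HA} constructed a candidate that involves no choices. He defined the center $\Z(A)$ as the universal algebra object in $\E_1$-algebras acting on $A$. It is an $\E_2$-algebra by Dunn additivity, and its underlying complex computes Hochschild cohomology. The universal property does not, however, come with a formula for the bracket.

S.~Farr \cite{F1,F2} identified this bracket with Gerstenhaber's, and extended the result to schemes. Her proof describes the two multiplications on the center as composition and convolution, and shows that the square expressing their compatibility has an essentially unique filling in a certain slice $\infty$-category. Rectification of operadic algebras and modules then leads to chain complexes, where this filling has to be matched with an explicit chain homotopy. The global case uses local projective model structures and a second comparison of products. In later work \cite{F3}, Farr identifies the Lie algebra underlying the center of an algebra over a suitable Koszul operad by means of operadic formal moduli problems.

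\subsection*{What we do}

We construct a map \emph{into} the center from an $\E_2$-algebra whose bracket can be read off. Let $C=C^*(A,A)$. The bar construction $BC$ is a dg bialgebra, and it acts strictly on the dg coalgebra $BA$. The cobar construction $\Omega$ is symmetric monoidal up to quasi-isomorphism, so $\Omega BC$ is an $\E_2$-algebra acting on $\Omega BA$. This action passes to $A$, and the universal property gives the second map in
\[
C\xrightarrow{\ j\ }\Omega BC\xrightarrow{\ \varphi\ }\Z(A).
\]
The first map is the inclusion of the one-letter words, and the composite is the usual identification of $C$ with the center. On one-letter words, the half twist of $\Omega BC$ is the product in $BC$. The full twist is therefore the commutator in $BC$, which is the Gerstenhaber bracket. No cofibrant replacement is made, so the same argument applies to sheaves.

The ingredients have a long history. The bialgebra $BC$ is due to E.~Getzler and J.~Jones \cite{GJ}; see also \cite{GV}. Its action on $BA$ is described in \cite[Section 2]{Ge}, following B.~Tsygan, and we obtain both by a representability argument which D.~Tamarkin \cite{Tam} used for Poisson algebras. The monoidal structure of $\Omega$ goes back to R.~J.~Milgram \cite{Mi}. The passage from braces to algebras in algebras is P.~Safronov's additivity functor \cite{Saf}, and the idea of relating this functor to centers appears in \cite[Section 5.4]{F1}; see also \cite{F3}. T.~Kadeishvili \cite{Ka} and J.~Young \cite{Yo} constructed brace operations on the cobar construction of a bialgebra, and L.~Menichi \cite{Me} observed that the combinatorial bracket there extends the commutator of primitives. We need this last statement for the bracket defined by Dunn additivity, and prove it directly. Our contribution is to combine these ideas into a short proof of Farr's comparison theorems.

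\subsection*{Overview and main results}

Section \ref{sec:centers} contains the facts about centers that we need, and Section \ref{sec:bracket} computes the bracket on a cobar construction. In Section \ref{sec:hochschild} we put these together and obtain the main theorem. Its signs are fixed in \eqref{eq:cup} and \eqref{eq:bracket}, and are those of \cite{F1}.

\begin{Itheorem}\label{thmA}
Let $A$ be an associative $\kk$-algebra. The evaluation map exhibits $C^*(A,A)$, or equivalently $\Hom_{A^e}(P,P)$ for any projective bimodule resolution $P$ of $A$, as a center of $A\in\Alg_{\E_1}(\D(\kk))$. The resulting $\E_2$-algebra structure induces the classical cup product and Gerstenhaber bracket on cohomology.
\end{Itheorem}

Section \ref{sec:schemes} treats schemes. The first result allows singularities.

\begin{Itheorem}\label{thmB}
Let $X$ be a scheme over $\kk$ and let $U=\Spec A\subseteq X$ be an affine open. Then $\RG_U$ is lax symmetric monoidal, and there is an equivalence of $\E_2$-algebras $\RG_U\Z(\cO_X)\simeq\Z(A)$.
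\end{Itheorem}

\begin{Itheorem}\label{thmC}
Let $X$ be a smooth separated scheme of finite type over a field $\kk$ of characteristic $0$. Evaluation of polydifferential operators gives an $\cO_X$-linear equivalence $\Dpoly(X)\simeq\Z(\cO_X)$. In the derived $1$-category of sheaves of $\kk$-vector spaces, it identifies the classical Gerstenhaber algebra structure with the one induced by the center.
\end{Itheorem}

These are the second, third and fourth theorems in the introduction of \cite{F1}. Theorems \ref{thmA} and \ref{thmB} are proved here in any characteristic, and Theorem \ref{thmB} without assuming $X$ quasi-compact or separated. The first theorem of that introduction is the auxiliary statement about the compatibility square mentioned above, which our argument bypasses. No result of \cite{F1,F2,F3} is used.

\subsection*{Conventions}

Throughout, $\kk$ is a field, algebras are associative and unital, and complexes are cochain graded. We use the Koszul sign rule, write $\sigma$ for the symmetry of a tensor product, and put $A^e=A\otimes A^{\mathrm{op}}$. The letters $f$ and $g$ denote elements of degrees $p$ and $q$.

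For a topological space $X$, let $\Ch(X)$ be the category of complexes of sheaves of $\kk$-vector spaces, and let $\D(X)$ be the $\infty$-category obtained by inverting quasi-isomorphisms. For a point this is $\D(\kk)$. For a scheme, sheafification identifies the symmetric monoidal $\infty$-category $\mathrm{Sh}_\infty(X)$ of \cite{F1} with $\D(X)$. Formulas involving elements are read on stalks.

Since $\kk$ is a field, the injective model structure on $\Ch(X)$ is monoidal, and all its objects are cofibrant. Hence $\Ch(X)\to\D(X)$ is symmetric monoidal, and $\D(X)$ is a presentable stable $\infty$-category whose tensor product preserves colimits in each variable. For a dg algebra $Q$, the $\infty$-category of $Q$-bimodules in $\D(X)$ is the derived $\infty$-category of dg bimodules \cite[Example 4.1.7.6, Theorem 4.3.3.17]{HA}. In particular, the usual object $\RHom_{Q^e}(N,N')$ represents the functor $V\mapsto\Map_{Q^e}(V\otimes N,N')$ on $\D(X)$.

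A chain homotopy $t$ between maps $a,b\colon V\to V'$, with $dt+td=b-a$, defines a path from $a$ to $b$ in $\Map_{\D(X)}(V,V')$, and concatenation corresponds to addition. We identify $\pi_1(\Map(V,V'),a)$ with $\Hom_{h\D(X)}(V,V'[-1])$ so that, when $a=b$, this loop corresponds to $t$.

We write $\cA=\Alg_{\E_1}(\D(X))$. A \textbf{2-algebra} is an $\E_1$-algebra in $\cA$. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, restriction along the bifunctor $\E_1^\otimes\times\E_1^\otimes\to\E_2^\otimes$ that takes products of intervals identifies $\E_2$-algebras with 2-algebras.

\section{Operadic centers}\label{sec:centers}

In this section we recall how the center is related to bimodules, and show how to move an action along a morphism of algebras.

\subsection{Centralizers and bimodules}

Let $\mathcal{M}$ be an $\infty$-category left tensored over $\cA$. The unit of $\cA$ is initial, so for a morphism $u\colon Y\to Y'$ of $\mathcal{M}$ and $S\in\cA$ we may set
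\[
\Act_u(S)=\Map_{\mathcal{M}_{Y/}}(S\otimes Y,Y').
\]
A \textbf{centralizer} $\Z(u)$ is an object of $\cA$ representing $\Act_u$. A \textbf{center} $\Z(Y)$ is a final object among 2-algebras acting on $Y$. These notions are related by the following formal statement.

\begin{proposition}[{\cite[Proposition 5.3.1.8]{HA}}]\label{prop:center}
If $\id_Y$ has a centralizer, then $Y$ has a center. In this case an action of a 2-algebra $R$ on $Y$ makes $R$ a center if and only if the map $R\otimes Y\to Y$ makes $R$ a centralizer of $\id_Y$.
\end{proposition}

The next result is a case of \cite[Theorem 5.3.1.30]{HA}. For associative algebras it has a short proof, which we include.

\begin{proposition}\label{prop:bimod}
Every morphism $u\colon Q\to A$ of $\cA$ has a centralizer. The universal map $\Z(u)\otimes Q\to A$, viewed as a map of $Q$-bimodules, identifies $\Z(u)$ with $\RHom_{Q^e}(Q,A)$ in $\D(X)$.
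\end{proposition}

\begin{proof}
Algebras under $Q$ are algebras in $Q$-bimodules \cite[Corollary 3.4.1.7, Theorem 4.4.1.28]{HA}. The free one on a bimodule $N$ is thus $T_QN=\bigoplus_{n\geq0}N^{\otimes_Q n}$. Let $TV$ be the free algebra on $V\in\D(X)$. The bimodule map $V\otimes Q\to TV\otimes Q$ extends to a natural map
\begin{equation}\label{eq:free}
T_Q(V\otimes Q)\longrightarrow TV\otimes Q,
\end{equation}
which is an equivalence on each summand.

The functor $-\otimes Q\colon\cA\to\cA_{Q/}$ preserves the initial object. It preserves sifted colimits, since these are computed in $\D(X)$. It preserves binary coproducts of free algebras by \eqref{eq:free}, and hence all binary coproducts, because every algebra is a geometric realization of free ones. It therefore preserves all colimits and has a right adjoint, whose value at $u$ is $\Z(u)$. Passing to right adjoints in \eqref{eq:free} gives the second claim.
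\end{proof}

From now on we identify the underlying object of $\Z(A)$ with $\RHom_{A^e}(A,A)$.

\subsection{Transferring an action}

The following lemma is a version for centers of B.~Keller's limited functoriality of the Hochschild complex \cite{Ke}.

\begin{lemma}\label{lem:transfer}
Let $u\colon Q\to A$ be a morphism of $\cA$ such that the restriction map
\[
u^*\colon\RHom_{A^e}(A,A)\to\RHom_{Q^e}(Q,A)
\]
is an equivalence. Let a 2-algebra $R$ act on $Q$, with action map $\rho\colon R\otimes Q\to Q$. Then there is a map of 2-algebras $\varphi\colon R\to\Z(A)$ such that $u^*\varphi$ is adjoint to $u\rho$.
\end{lemma}

\begin{proof}
Regard $u$ as an object of $\mathrm{Fun}(\Delta^1,\cA)$, tensored over $\cA$ pointwise. The formula for mapping spaces in an arrow category gives
\[
\Act_{\id_u}\simeq\Act_{\id_Q}\times_{\Act_u}\Act_{\id_A}.
\]
By Proposition \ref{prop:bimod} and the hypothesis, $\Act_{\id_A}\to\Act_u$ is an equivalence. Hence so is $\Act_{\id_u}\to\Act_{\id_Q}$. By Proposition \ref{prop:center}, the object $u$ has a center, and its action on the source of $u$ makes it a center of $Q$. The action of $R$ on $Q$ therefore extends to an action on $u$. Let $\varphi$ classify the resulting action on the target $A$. The claim about $u^*\varphi$ holds because $u$ is equivariant.
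\end{proof}

\section{The bracket operation on a cobar construction}\label{sec:bracket}

The main result of this section is Proposition \ref{prop:cobar}, which expresses a bracket as a commutator. We first recall how the Eckmann--Hilton argument produces the bracket of a 2-algebra; compare \cite[Section 4.1]{F1}.

\subsection{The bracket of a 2-algebra}

Let $R$ be a 2-algebra. Write $\mu$ for the product of its underlying object of $\cA$, and $m\colon R\otimes R\to R$ for its second product, which is a morphism of $\cA$. If $i_1,i_2\colon R\to R\otimes R$ are the two inclusions, we have unit homotopies $mi_1\simeq\id\simeq mi_2$ in $\cA$. As points of $\E_2(2)$, both products cut a square in half. We draw them so that $\mu$ has its first input on the left and $m$ has its first input on top.

\begin{definition}
Let $\gamma\in\pi_1(\E_2(2),\mu)$ be the generator in which the first input travels once clockwise around the second. The \textbf{bracket} $\beta\colon R\otimes R\to R[-1]$ is the image of $\gamma$ in $\pi_1(\Map(R\otimes R,R),\mu)$.
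\end{definition}

The opposite choice of generator changes the sign of $\beta$. Maps of 2-algebras preserve $\mu$ and $\beta$ in $h\D(X)$.

For $S\in\cA$ and maps $a,b\colon V\to S$ in $\D(X)$, a \textbf{commutation} of $a$ and $b$ is a path from $\mu(a\otimes b)$ to $\mu(b\otimes a)\sigma$. Morphisms of $\cA$ carry commutations to commutations. The maps $i_1$ and $i_2$ have a \textbf{canonical commutation}
\[
(x\otimes1)(1\otimes y)\simeq x\otimes y\simeq(1\otimes y)(x\otimes1),
\]
given by the unit homotopies of $\mu$. If the underlying algebra of $R$ is a dg algebra, this is the constant path.

\begin{lemma}\label{lem:EH}
Apply $m$ to the canonical commutation, and use $mi_1\simeq\id\simeq mi_2$ to obtain a path $h$ from $\mu$ to $\mu\sigma$. Then $h$ followed by $h\sigma$ represents $\beta$.
\end{lemma}

\begin{proof}
The construction of $h$ makes sense in any symmetric monoidal $\infty$-category and is preserved by symmetric monoidal functors. It thus suffices to show that the loop is $\gamma$ for the universal $\E_2$-algebra. This is the square, in the topological category of finite disjoint unions of squares and rectilinear embeddings \cite[Section 2.2.4]{HA}. Here $h$ is a path in $\E_2(2)$. With the inputs labeled $x$ and $y$, it reads
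\begin{align*}
\mu(x,y)&\simeq\mu\bigl(m(x,1),m(1,y)\bigr)=m\bigl(\mu(x,1),\mu(1,y)\bigr)\simeq m(x,y)\\
&\simeq m\bigl(\mu(1,x),\mu(y,1)\bigr)=\mu\bigl(m(1,y),m(x,1)\bigr)\simeq\mu(y,x).
\end{align*}
The two equalities express that $m$ is an algebra map. They are strict, since both sides come from the same $2\times2$ subdivision, in which inserting a unit deletes a rectangle. The other four steps are induced by paths in the contractible space $\E_2(1)$, so we may take them to stretch or shrink the rectangles linearly.

Along $h$, the input $x$ therefore lies successively west, northwest, north, northeast and east of $y$. Along $h\sigma$ the roles are exchanged, so $x$ returns to the west by way of the south. The direction from the center of $y$ to the center of $x$ defines a homotopy equivalence $\E_2(2)\to S^1$, and it has made one clockwise turn.
\end{proof}

\subsection{From bialgebras to 2-algebras}

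We fix notation for the bar and cobar constructions \cite[Section 2.2]{LV}. Let $K$ be a coaugmented dg coalgebra with counit $\epsilon$ and coproduct $x\mapsto\sum x'\otimes x''$, and let $S$ be a dg algebra. Then $\Hom(K,S)$ is a dg algebra under the convolution product $*$. A \textbf{twisting cochain} is an element $\theta$ of degree $1$ with $\theta(1)=0$ and $d\theta+\theta d+\theta*\theta=0$.

Twisting cochains correspond to dg algebra maps $\Omega K\to S$. Here $\Omega K$ is the tensor algebra on symbols $\gen{x}$ of degree $|x|+1$, linear in $x\in K$, with $\gen{1}=0$ and
\begin{equation}\label{eq:cobar}
d\gen{x}=-\gen{dx}-\sum(-1)^{|x'|}\gen{x'}\gen{x''}.
\end{equation}
If $K$ is conilpotent, they also correspond to coaugmented dg coalgebra maps $K\to BS$. Here $BS=\bigoplus_{n\geq0}S[1]^{\otimes n}$ is the unnormalized bar construction, that is, the bar construction of the augmented algebra $\kk\oplus S$. Its elements are sums of words $[a_1|\cdots|a_n]$. The universal twisting cochain $\tau_S$ sends $[a]$ to $a$ and kills words of other lengths. Thus $d[a]=-[da]$, and the one-letter part of $d[a|b]$ is $(-1)^{|a|}[ab]$.

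\begin{lemma}\label{lem:monoidal}
The algebra maps
\[
\nabla\colon\Omega(K\otimes L)\to\Omega K\otimes\Omega L,\qquad
\gen{x\otimes y}\mapsto\epsilon(y)\gen{x}\otimes1+\epsilon(x)\,1\otimes\gen{y},
\]
make $\Omega$ a symmetric monoidal functor from coaugmented dg coalgebras in $\Ch(X)$ to $\cA$.
\end{lemma}

\begin{proof}
The two summands are twisting cochains which anticommute under convolution, so $\nabla$ is a map of dg algebras. One sees on generators that it is natural, coassociative, counital and symmetric. Thus $\Omega$ is an oplax symmetric monoidal functor to the $1$-category of dg algebras, and by composition to $\cA$. As $\Omega\kk=\kk$, it remains to see that $\nabla$ is a quasi-isomorphism.

This is Milgram's theorem; see \cite[Theorem A.1]{HPS}. It holds in $\Ch(X)$ for the following reason. The complex $\Omega K$ is the direct sum totalization of the normalized complex of the cosimplicial object $K^{\otimes\bullet}$, whose cofaces apply the coproduct or insert $1$ at an end, and whose codegeneracies apply $\epsilon$. Expanding $\nabla$ on a product of generators gives the cosimplicial shuffle map. By the Eilenberg--Zilber theorem, which holds in any abelian category \cite[Section 2]{DP}, this is a homotopy equivalence of complexes of objects of $\Ch(X)$. It remains one after totalization.
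\end{proof}

A dg bialgebra $H$ is a monoid in coaugmented dg coalgebras. By the lemma, $\Omega H$ is a 2-algebra, and it acts on $\Omega M$ whenever $H$ acts on a coaugmented dg coalgebra $M$.

\begin{proposition}\label{prop:cobar}
Let $C$ be a dg algebra in $\Ch(X)$, and suppose that $H=BC$ is equipped with a product making it a dg bialgebra. Let $j\colon C\to\Omega H$ be the chain map $f\mapsto\gen{[f]}$. In $h\D(X)$, the map $j$ preserves products, and $\beta(j\otimes j)$ is represented by
\[
f\otimes g\longmapsto(-1)^{p+1}\bigl\langle\,[f][g]-(-1)^{(p-1)(q-1)}[g][f]\,\bigr\rangle .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:cobar}, the map $f\otimes g\mapsto(-1)^p\gen{[f|g]}$ is a chain homotopy from $j(fg)$ to $j(f)j(g)$. This proves the first claim.

Put $R=\Omega H$. By construction, $\nabla$ identifies the diagram formed by $i_1$, $i_2$, $m$ and the two unit homotopies with the diagram of dg algebras
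\[
\Omega H\rightrightarrows\Omega(H\otimes H)\longrightarrow\Omega H
\]
induced by the two inclusions and the product of $H$, in which both composites are strictly the identity. The maps $i_1j$ and $i_2j$ correspond to $a(f)=\gen{[f]\otimes1}$ and $b(g)=\gen{1\otimes[g]}$. Define
\[
t\colon C\otimes C\to\Omega(H\otimes H),\qquad t(f\otimes g)=(-1)^{p+1}\gen{[f]\otimes[g]}.
\]
Since $[f]$ and $[g]$ are primitive, \eqref{eq:cobar} gives
\[
(dt+td)(f\otimes g)=(-1)^{pq}\,b(g)a(f)-a(f)b(g).
\]
So $t$ is a commutation of $a$ and $b$. Moreover $\nabla t=0$, so $t$ corresponds to the canonical commutation, restricted along $j\otimes j$. Consequently, the path $h(j\otimes j)$ is given by the image of $t$ in $\Omega H$, namely
\[
f\otimes g\longmapsto(-1)^{p+1}\gen{[f][g]}.
\]
By Lemma \ref{lem:EH}, we obtain the bracket by adding the transposed homotopy $f\otimes g\mapsto(-1)^{pq+q+1}\gen{[g][f]}$. The sum is the stated formula.
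\end{proof}

\section{Hochschild cochains as a center}\label{sec:hochschild}

In this section we compare the classical operations with those of the center, for algebras and smooth schemes at once.

For a $\kk$-algebra $A$, we give $C^*(A,A)=\Hom(A^{\otimes*},A)$ the differential $\partial f=(-1)^p\delta f$, where $\delta$ is the usual Hochschild differential. The classical operations are
\begin{align}
(f\smile g)(a_1,\dots,a_{p+q})&=(-1)^{pq}f(a_1,\dots,a_p)\,g(a_{p+1},\dots,a_{p+q}),\label{eq:cup}\\
\beta_G(f\otimes g)&=(-1)^{p+1}\bigl(f\{g\}-(-1)^{(p-1)(q-1)}g\{f\}\bigr),\label{eq:bracket}
\end{align}
where $f\{g\}=\sum_{i=1}^p(-1)^{(q-1)(i-1)}f\circ_ig$ and $\circ_i$ is substitution in the $i$th argument. We consider two situations.
\begin{itemize}
\item[(a)] $X$ is a point, $A$ is a $\kk$-algebra, and $C=C^*(A,A)$.
\item[(b)] $X$ is as in Theorem \ref{thmC}, $A=\cO_X$, and $C=\Dpoly(X)$. On an affine open, the sections of $C$ are the Hochschild cochains that are differential operators in each argument.
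\end{itemize}
Let $\BarRes(A)=A\otimes BA\otimes A$ be the bar resolution, with the negative of its usual differential. Evaluation of cochains gives maps of dg bimodules
\[
C\otimes A\xleftarrow{\ \simeq\ }C\otimes\BarRes(A)\xrightarrow{\ \ev\ }A,\qquad \ev(f\otimes a\otimes w\otimes b)=af(w)b.
\]
Let $e\colon C\to\RHom_{A^e}(A,A)\simeq\Z(A)$ be the adjoint map.

\begin{theorem}\label{thm:comparison}
In both situations, $e$ carries $\smile$ to $\mu$ and $\beta_G$ to $\beta$ in $h\D(X)$.
\end{theorem}

To prove this we factor $e$ through a cobar construction. Put $M=BA$ and $H=BC$.

\subsection{The bialgebra of braces}

\begin{lemma}\label{lem:braces}
There are a dg bialgebra structure on $H$ and an action $\alpha\colon H\otimes M\to M$ in coaugmented dg coalgebras such that $\tau_A\alpha([f]\otimes w)=f(w)$ and
\[
[f][g]-(-1)^{(p-1)(q-1)}[g][f]=(-1)^{p+1}\bigl[\beta_G(f\otimes g)\bigr].
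\]
\end{lemma}

\begin{proof}
Consider situation (a). With our signs, $C$ is the convolution algebra $\Hom(M,A)$, with differential twisted by the commutator with $\tau_A$. Let $K$ be conilpotent. A dg coalgebra map $K\otimes M\to M$ restricting to the identity on $1\otimes M$ is the same as a twisting cochain of the form
\[
x\otimes w\longmapsto\epsilon(x)\tau_A(w)+\psi(x)(w),\qquad\psi(1)=0.
\]
Under the isomorphism of dg algebras $\Hom(K\otimes M,A)\cong\Hom(K,\Hom(M,A))$, the twisting cochain equation says precisely that $\psi\colon K\to C$ is a twisting cochain. Such coalgebra maps are therefore classified by maps $K\to H$. Let $\alpha$ be the universal one, given by $\psi=\tau_C$. Define the product $H\otimes H\to H$ to be the map classifying $\alpha(\id\otimes\alpha)$. By uniqueness of classifying maps, it is associative and unital, and $\alpha$ is an action. For $x,y\in H$ we get
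\begin{equation}\label{eq:product}
\tau_C(xy)(w)=\epsilon(x)\,\tau_C(y)(w)+\tau_C(x)\bigl(\alpha(y\otimes w)\bigr).
\end{equation}

Explicitly, $\alpha([g_1|\cdots|g_r]\otimes w)$ is the sum, with Koszul signs, over all ways of replacing $r$ disjoint, possibly empty, subwords of $w$ by their values under $g_1,\dots,g_r$, in this order. So \eqref{eq:product} gives the usual brace operations, and in particular $\tau_C([f][g])=f\{g\}$. The commutator of $[f]$ and $[g]$ is primitive, hence a one-letter word, and the formula follows.

In situation (b), apply this on each affine open. Substitution preserves polydifferential operators, and both substitution and evaluation commute with restriction to smaller affine opens. The product and the action thus restrict to polydifferential operators and sheafify.
\end{proof}

\subsection{Recovering the classical operations}

Put $Q=\Omega M$, and let $u\colon Q\to A$ be the algebra map $\gen{w}\mapsto\tau_A(w)$. Let $W=Q\otimes M\otimes Q$ be the two-sided twisted tensor product, the dg $Q$-bimodule with
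\begin{equation}\label{eq:W}
d(1\otimes w\otimes1)=1\otimes dw\otimes1+\sum(-1)^{|w'|}\,1\otimes w'\otimes\gen{w''}-\sum\gen{w'}\otimes w''\otimes1.
\end{equation}
It has an augmentation $\pi\colon W\to Q$, $a\otimes w\otimes b\mapsto\epsilon(w)ab$, and $A\otimes_QW\otimes_QA=\BarRes(A)$.

\begin{lemma}\label{lem:resolution}
The map $\pi$ is a quasi-isomorphism, and $u$ satisfies the hypothesis of Lemma \ref{lem:transfer}.
\end{lemma}

\begin{proof}
Let $V$ be the space of generators of the tensor algebra $Q$. As for any tensor algebra, the sequence
\[
0\to Q\otimes V\otimes Q\to Q\otimes Q\to Q\to0
\]
is exact, where the first map is the bimodule map $v\mapsto1\otimes v-v\otimes1$. By \eqref{eq:W}, the decomposition $M=\kk\oplus\ker\epsilon$ exhibits $W$ as the cone of this map. Hence $\pi$ is a quasi-isomorphism.

Word length in $M$ gives an exhaustive increasing filtration of $W$ whose quotients are the free dg bimodules $Q\otimes A[1]^{\otimes n}\otimes Q$, $n\geq0$. So $W$ computes derived extension of scalars. The derived extension of the bimodule $Q$ along $Q^e\to A^e$ is therefore $\BarRes(A)$, and the map to $A$ adjoint to $u$ is the augmentation. This is a quasi-isomorphism, so $u^*$ is an equivalence by adjunction.
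\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Lemmas \ref{lem:monoidal} and \ref{lem:braces}, the 2-algebra $\Omega H$ acts on $Q$. Its action map $\rho$ is the zigzag of dg algebras under $Q$
\[
\Omega H\otimes Q\xleftarrow[\simeq]{\ \nabla\ }\Omega(H\otimes M)\xrightarrow{\ \Omega\alpha\ }Q.
\]
Lemmas \ref{lem:transfer} and \ref{lem:resolution} give a map of 2-algebras $\varphi\colon\Omega H\to\Z(A)$ with $u^*\varphi$ adjoint to $u\rho$. By Proposition \ref{prop:cobar} and Lemma \ref{lem:braces}, the map $j$ carries $\smile$ to $\mu$ and $\beta_G$ to $\beta$. It thus suffices to show that $\varphi j\simeq e$.

Define a map of $Q$-bimodules
\[
\nu\colon C\otimes W\to\Omega(H\otimes M),\qquad f\otimes(1\otimes w\otimes1)\mapsto\gen{[f]\otimes w}.
\]
It is a chain map. Indeed, \eqref{eq:cobar} gives
\begin{align*}
d\gen{[f]\otimes w}={}&\gen{[\partial f]\otimes w}+(-1)^p\gen{[f]\otimes dw}\\
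&+\sum(-1)^{p+|w'|}\gen{[f]\otimes w'}\gen{1\otimes w''}-\sum(-1)^{p|w'|}\gen{1\otimes w'}\gen{[f]\otimes w''},
\end{align*}
which matches \eqref{eq:W} term by term, since moving $\gen{w'}$ past $f$ contributes $(-1)^{p(|w'|+1)}$. On generators we see that $\nabla\nu=j\otimes\pi$, and that $u(\Omega\alpha)\nu$ sends $f\otimes(1\otimes w\otimes1)$ to $f(w)$. Hence $u^*\varphi j$ is adjoint to
\[
C\otimes Q\xleftarrow[\simeq]{\ \id\otimes\pi\ }C\otimes W\longrightarrow C\otimes\BarRes(A)\xrightarrow{\ \ev\ }A.
\]
So is $u^*e$, because $W\to\BarRes(A)$ lies over $u$. Since $u^*$ is an equivalence, $\varphi j\simeq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Any projective resolution computes $\RHom_{A^e}(A,A)$ together with its evaluation map, so the first claim follows from Propositions \ref{prop:center} and \ref{prop:bimod}. For the resolution $\BarRes(A)$ this says that $e$ is an equivalence. The second claim is now Theorem \ref{thm:comparison}.
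\end{proof}

\begin{remark}
In characteristic $0$, every $\E_2$-algebra in $\D(\kk)$ is equivalent to a strict algebra over the dg operad $C_*(\E_2)$ by \cite[Theorem 4.1.1]{Hin}. An equivalence preserves the product and bracket on cohomology, so Theorem \ref{thmA} also gives the strict form of the statement in \cite{F1}.
\end{remark}

\section{The center of a scheme}\label{sec:schemes}

The operations on polydifferential operators have already been compared in Theorem \ref{thm:comparison}. What remains is to check that two maps are equivalences of underlying complexes.

\subsection{Restriction to affine opens}

\begin{proof}[Proof of Theorem \ref{thmB}]
The functor $\RG_U$ is restriction to $U$, followed by the right adjoint of the symmetric monoidal constant sheaf functor. It is therefore lax symmetric monoidal. So $\RG_U\Z(\cO_X)$ is a 2-algebra acting on $\RG_U\cO_X$, which is $A$ because $U$ is affine. This action is classified by a map of 2-algebras $\RG_U\Z(\cO_X)\to\Z(A)$. By Proposition \ref{prop:bimod}, its underlying map is the map
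\[
\mathbb{R}\!\Hom_{\cO_U^e}(\cO_U,\cO_U)\longrightarrow\mathbb{R}\!\Hom_{A^e}(A,A)
\]
given by taking derived sections. On bimodules, derived sections have the left adjoint $N\mapsto\cO_U\otimes^{\mathbb{L}}_AN\otimes^{\mathbb{L}}_A\cO_U$. Under this adjunction, the displayed map is precomposition with the counit $\cO_U\otimes^{\mathbb{L}}_A\cO_U\to\cO_U$. The stalk of the counit at a prime $\mathfrak{p}$ is the multiplication $A_{\mathfrak{p}}\otimes^{\mathbb{L}}_AA_{\mathfrak{p}}\to A_{\mathfrak{p}}$, which is an equivalence.
\end{proof}

\subsection{Polydifferential operators as a center}

We use the Hochschild--Kostant--Rosenberg theorem, as a statement about complexes only. Let $A$ be a smooth commutative algebra of finite type in characteristic $0$. Antisymmetrization maps $\bigwedge^*_A\mathrm{Der}(A)$, with zero differential, quasi-isomorphically to $C^*(A,A)$ by \cite{HKR}, and quasi-isomorphically to the subcomplex $D_{\mathrm{poly}}(A)$ of polydifferential operators by \cite[Section 4]{Y}. The inclusion $D_{\mathrm{poly}}(A)\subseteq C^*(A,A)$ is therefore a quasi-isomorphism.

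\begin{proof}[Proof of Theorem \ref{thmC}]
Let $U=\Spec A$ be an affine open. The natural map $\BarRes(A)\to\RG_U\BarRes(\cO_X)$ commutes with the augmentations and with evaluation of polydifferential operators. Hence the composite
\[
D_{\mathrm{poly}}(A)\to\RG_U\Dpoly(X)\xrightarrow{\ e\ }\RG_U\Z(\cO_X)\simeq\Z(A)\simeq C^*(A,A),
\]
with the equivalences of Theorems \ref{thmB} and \ref{thmA}, is the inclusion. So $e$ induces isomorphisms $H^n(D_{\mathrm{poly}}(A))\cong H^n(\RG_U\Z(\cO_X))$. Taking the colimit over the affine neighborhoods of a point shows that $e$ is a quasi-isomorphism on stalks, and thus an equivalence.

It is $\cO_X$-linear, being the composite
\[
\Dpoly(X)\to\mathcal{H}om_{\cO_X^e}(\BarRes(\cO_X),\cO_X)\to\RHom_{\cO_X^e}(\cO_X,\cO_X),
\]
where $\cO_X$ acts on each term through the target. It preserves the unit by its definition, and the product and bracket by Theorem \ref{thm:comparison}.
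\end{proof}

The argument also describes the entire $\E_2$-algebra structure of the center in terms of braces. A comparison of this kind is proposed at the end of \cite[Section 5.4]{F1}.

\begin{corollary}
In situations \textnormal{(a)} and \textnormal{(b)}, the augmentation of $\Omega BC$ and the map $\varphi$ define an equivalence of $\E_2$-algebras $\Omega BC\simeq\kk\times\Z(A)$.
\end{corollary}

\begin{proof}
The augmentation is induced by the bialgebra map $\epsilon\colon BC\to\kk$, so it is a map of 2-algebras. Since $\Omega BC$ is the bar--cobar resolution of $\kk\oplus C$, the map $j$ is a quasi-isomorphism to the augmentation ideal. Finally, $\varphi j\simeq e$ is an equivalence by Theorems \ref{thmA} and \ref{thmC}.
\end{proof}

\begin{thebibliography}{HKR}

\bibitem[Coh]{Coh} F.~R. Cohen, \emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

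\bibitem[DP]{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).

\bibitem[F1]{F1} S.~M. Farr, \emph{Derived operadic centers in algebraic geometry and deformation quantization}, Ph.D. thesis, University of Nevada, Reno, 2026, arXiv:2607.05455.

\bibitem[F2]{F2} S.~M. Farr, \emph{$\E_2$-algebra structures on the derived center of an algebraic scheme}, arXiv:2506.14069.

\bibitem[F3]{F3} S.~M. Farr, \emph{The center is the formal internal automorphism group}, arXiv:2610.31411.

\bibitem[G]{G} M.~Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963).

\bibitem[GV]{GV} M.~Gerstenhaber and A.~A. Voronov, \emph{Homotopy G-algebras and moduli space operad}, Int. Math. Res. Not. (1995).

\bibitem[Ge]{Ge} E.~Getzler, \emph{Koszul duality and the Poincar\'e--Birkhoff--Witt theorem}, arXiv:2405.14798.

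\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S. Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[HPS]{HPS} K.~Hess, P.-E. Parent and J.~Scott, \emph{A chain coalgebra model for the James map}, arXiv:math/0609444.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).

\bibitem[HKR]{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. 102 (1962).

\bibitem[Ka]{Ka} T.~Kadeishvili, \emph{On the cobar construction of a bialgebra}, arXiv:math/0406502.

\bibitem[Ke]{Ke} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem[LV]{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, September 2017.

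\bibitem[Me]{Me} L.~Menichi, \emph{Connes--Moscovici characteristic map is a Lie algebra morphism}, arXiv:1002.1771.

\bibitem[Mi]{Mi} R.~J. Milgram, \emph{Iterated loop spaces}, Ann. of Math. 84 (1966).

\bibitem[Saf]{Saf} P.~Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018), arXiv:1611.09668.

\bibitem[Tam]{Tam} D.~Tamarkin, \emph{The deformation complex of a $d$-algebra is a $(d+1)$-algebra}, arXiv:math/0010072.

\bibitem[Y]{Y} A.~Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. 54 (2002).

\bibitem[Yo]{Yo} J.~Young, \emph{Brace bar-cobar duality}, arXiv:1309.2820.

\end{thebibliography}

\end{document}
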